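\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
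\DeclareMathOperator{\TAP}{TAP}

\begin{document}

\title[The TAP iteration at fixed system size]{The TAP iteration at fixed system size:\\ true convergence up to the AT line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-step iteration for the classical TAP equations of the Sherrington--Kirkpatrick model converges at fixed system size, with exponentially high probability, whenever the AT condition holds strictly. The limit is an exact solution and does not depend on the starting value. The optimal geometric rate is the square root of the AT parameter. Strictness cannot be dropped. On the AT line and beyond it, we show that the limiting overlaps found by Gufler, Schertzer and Schmidt persist for polynomially and linearly many steps, respectively.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an inverse temperature $\beta>0$ and an external field $h\ge0$; other signs reduce to these by symmetry. Let $J$ be the symmetric $N\times N$ matrix with zero diagonal and $J_{ij}=g_{ij}/\sqrt N$ for $i<j$, where the $g_{ij}$ are independent standard Gaussians. For $u,v\in\R^N$ we write
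\[
\la u,v\ra:=\frac1N\sum_{i=1}^Nu_iv_i,\qquad \|u\|^2:=\la u,u\ra,\qquad \la u\ra:=\frac1N\sum_{i=1}^Nu_i ,
\]
and $\|(u,v)\|^2:=\|u\|^2+\|v\|^2$. Functions and products of vectors are taken coordinatewise. With $f:=\tanh(h+\cdot)$ and $\Q:=[-1,1]^N$, the {\sf TAP equations} \cite{TAP} of the SK model \cite{SK} ask for $m\in\Q$ with
\begin{equation}\label{TAP}
m=f\big(\beta Jm-\beta^2(1-\|m\|^2)\,m\big).
\end{equation}
We study Bolthausen's scheme \cite{B} with the finite-size Onsager correction,
\begin{equation}\label{rec}
m^{(k+1)}:=f\big(\beta Jm^{(k)}-\beta^2(1-q_N^{(k)})\,m^{(k-1)}\big),\qquad k\ge1,
\end{equation}
where $q_N^{(k,k')}:=\la m^{(k)},m^{(k')}\ra$ and $q_N^{(k)}:=q_N^{(k,k)}$. The {\sf starting value} $X=(m^{(1)},m^{(0)})$ is an arbitrary deterministic point of $\Q^2$. Our bounds are uniform in $X$, so $X$ may also be random and independent of $J$.

Let $Z$ be a standard Gaussian, with expectation $\EE$. For centered Gaussians $Z',Z''$ with variances $x,x'\in[0,1]$ and covariance $t$, put
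\[
\psi(t,x,x'):=\EE\, f(\beta Z')f(\beta Z''),\qquad \phi(x):=\psi(x,x,x).
\]
Let $q$ be the largest fixed point of $\phi$, and $\tq$ the smallest non-negative fixed point of $\varphi:=\psi(\cdot,q,q)$. The {\sf AT parameter} \cite{AT} is
\[
\alpha:=\beta^2\,\EE\cosh^{-4}(h+\beta\sqrt qZ).
\]
The AT condition reads $\alpha\le1$, and it is equivalent to $\tq=q$.

The main theorem of Gufler, Schertzer and Schmidt \cite{GSS} says that $q_N^{(k)}\to q$ and, for $k\ne k'$, $q_N^{(k,k')}\to\tq$, when \emph{first} $N\to\infty$ and \emph{then} $k,k'\to\infty$. The iterates are thus Cauchy in this double limit exactly when $\alpha\le1$. Such a pseudo-convergence does not show that \eqref{rec} has a limit for any given $N$, nor that \eqref{TAP} has a solution near the iterates. As those authors point out, one would like to let $k\to\infty$ at fixed $N$. Our main result does this.

\begin{theorem}[Convergence at fixed $N$]\label{t:conv}
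Let $\alpha<1$. There is a random vector $m^*\in\Q$, a function of $J$ alone, with the following property. For every $\rho\in(\sqrt\alpha,1)$ there are $C,c,r>0$, depending only on $\beta,h,\rho$, such that for all $N$ and $X$, with probability at least $1-Ce^{-cN}$, the vector $m^*$ solves \eqref{TAP} and
\begin{equation}\label{rate}
\|m^{(k)}-m^*\|\le C\rho^k\qquad\text{for all }k\in\N .
\end{equation}
On the same event, \eqref{rate} holds simultaneously for all starting values within distance $r$ of $X$ or of $(m^*,m^*)$.
\end{theorem}

In particular, $m^*$ is the only solution of \eqref{TAP} in a ball of macroscopic radius. Our second result extends the theorem of \cite{GSS} to long times, at all $\beta$ and $h$.

\begin{theorem}[Overlaps over long times]\label{t:long}
Let $\eps,\kappa>0$. If $\alpha>1$, assume $q_N^{(1)}\ge\kappa$. There are $K,C,c>0$, depending only on $\beta,h,\eps,\kappa$, such that the following holds with
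\[
T_N:=\begin{cases}\infty&\text{if }\alpha<1,\\ N^{1/80}&\text{if }\alpha=1,\\ cN&\text{if }\alpha>1.\end{cases}
\]
With probability at least $1-Ce^{-cN}$ (at least $1-Ce^{-cN^{4/5}}$ if $\alpha=1$), for all integers $K\le k'<k\le T_N$,
\[
|q_N^{(k)}-q|\le\eps,\qquad |q_N^{(k,k')}-\tq|\le\eps,\qquad
\dist\big(m^{(k)},\spn\{m^{(1)},\dots,m^{(k-1)}\}\big)^2\ge q-\tq-\eps .
\]
\end{theorem}

For $\alpha>1$ and $\eps<q-\tq$, the last bound can hold for at most $N$ values of $k$, so the order of $T_N$ is optimal there. Next we show that neither the rate nor the hypotheses of Theorem~\ref{t:conv} can simply be relaxed.

\begin{prop}[Sharpness]\label{p:sharp}\leavevmode
\begin{itemize}
\item[(a)] Let $0<\rho<\min\{1,\sqrt\alpha\}$, $C>0$ and $q_N^{(1)}\ge\kappa>0$. The probability that \eqref{rate} holds for some vector $m^*$ is exponentially small in $N$.
\item[(b)] Let $h=0$, $\beta\ge1$, and let $X$ be uniform on $\Q^2$ and independent of $J$. Then
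\[\limsup_{N\to\infty}\PP\Big(\lim_{k\to\infty} m^{(k)}\text{ exists}\Big)<1.\]
\item[(c)] Let $h=\beta^2/4$ with $\beta$ large. Then $\alpha<1$, and with probability tending to one \eqref{TAP} has a solution other than $m^*$.
\end{itemize}
\end{prop}

By (a), geometric convergence with constants independent of $N$ holds \emph{if and only if} $\alpha<1$, and the best rate is $\sqrt\alpha$. Part (b) includes the point $(\beta,h)=(1,0)$ of the AT line. Hence the criterion $\alpha\le1$ of \cite{GSS} becomes false when pseudo-convergence is replaced by convergence. By (c), the starting value cannot be allowed to depend arbitrarily on $J$.

The limit $m^*$ is the physically relevant solution. To state this, let $\mathcal I(x):=\int_0^x\operatorname{artanh}(y)\,dy$ and consider the {\sf TAP free energy}
\[
\TAP(m):=\frac\beta2\la m,Jm\ra+h\la m\ra+\frac{\beta^2}4(1-\|m\|^2)^2-\la\mathcal I(m)\ra ,
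\]
whose critical points are the solutions of \eqref{TAP}. Its derivatives are taken with respect to $\la\cdot,\cdot\ra$.

\begin{cor}\label{c:phys}
Let $\alpha<1$.
\begin{itemize}
\item[(a)] There are $C,c,r>0$ such that, with probability at least $1-Ce^{-cN}$, we have $\nabla^2\TAP(m)\preceq-c$ for all $m\in(-1,1)^N$ with $\|m-m^*\|\le r$.
\item[(b)] If $h>0$ and $m^{\rm Gibbs}$ is the vector of mean spins under the Gibbs measure, then $\E\|m^*-m^{\rm Gibbs}\|^2\to0$ as $N\to\infty$.
\end{itemize}
\end{cor}

\begin{rem}
For $h>0$ and $\alpha\ge1$ we do not decide whether the iterates eventually converge after time $T_N$. We do not claim that the exponent $1/80$ is optimal. Two cases of \cite{GSS} are not covered here: their second form of the Onsager term, and starting values with $q_N^{(1)}\to0$ when $h>0$ and $\alpha>1$. On the other hand, we do not need their assumption $m^{(0)}=0$.
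\end{rem}

Section~\ref{s:sketch} explains the ideas and Section~\ref{s:prev} compares with the literature. Sections~\ref{s:gauss}--\ref{s:fix} develop the tools. We treat long times in Section~\ref{s:long}, convergence at fixed $N$ in Section~\ref{s:conv}, and sharpness in Section~\ref{s:sharp}.

\section{Sketch of the proofs and the picture}\label{s:sketch}

On the span of at most $cN$ adaptively chosen vectors we can write $J\approx\ell+\ell^*$. Here $\ell$ is nearly an isometry, and it maps \emph{every} vector of the span to a vector whose coordinates look Gaussian. The effective field in \eqref{rec} is then $\beta\ell m^{(k)}+\eta_k$, where $\eta_k$ is what the Onsager term leaves of $\beta\ell^*m^{(k)}$. As long as $\eta_k$ is small, the overlaps follow the maps $\phi$ and $\psi$.

Let $\alpha<1$. We split the field of an infinitesimal perturbation $u_t$ in the same way, as $\beta\ell u_t+\omega_t$. Near a late iterate $a$, the linearized iteration becomes triangular:
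\[
u_{t+1}\approx Au_t+(1-a^2)\,\omega_t,\qquad \omega_{t+1}\approx B\omega_t .
\]
Apart from one direction, which we treat by hand, $A$ and $B^*$ are $\sqrt\alpha$ times an isometry. So a \emph{fixed} perturbation decays at any rate above $\sqrt\alpha$. This fails with probability at most $e^{-c_1N}$, where $c_1$ is small but does not depend on the number of steps.

Convergence at fixed $N$ requires the \emph{worst} perturbation to decay, and $c_1$ is too small for a net argument. However, a random direction has a constant overlap $\vartheta$ with the worst one with probability $e^{-c_1N/2}$. Passing to the operator norm therefore costs only a factor $1/\vartheta$, which a large number $T$ of steps absorbs. The $T$-fold iteration is then a contraction on a macroscopic ball, and Banach's theorem applies.

For $\alpha>1$ perturbations grow, and one might expect $\eta_k$ to grow with them. But each iterate now has a component of squared norm about $q-\tq$ orthogonal to the past. This puts a fresh Gaussian into the field. Averaging over it replaces $f$ by a smoothed function whose AT parameter is $\varphi'(\tq)<1$. The reshuffling that keeps the iterates apart thus also keeps $\eta_k$ small. On the line there is no contraction, but errors grow only polynomially.

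\section{Previous work: from the double limit to fixed $N$}\label{s:prev}

Bolthausen \cite{B} proved pseudo-convergence under the AT condition for a special starting value. His conditioning technique underlies the theory of approximate message passing (AMP) \cite{BM}, and we use it as well. General starting values and the finite-size correction are treated in \cite{GSS} by Stein's method. The AT condition is known in physics as the stability criterion of such iterations, see \cite{AKUZ}, and geometric rates in the double limit appear for instance in \cite{CLO}. The one-step iteration behaves differently \cite{GIK}.

The closest results beyond the double limit that we know of concern $\mathbb Z_2$-synchronization.
\begin{itemize}
\item Celentano, Fan and Mei \cite{CFM} use the Kac--Rice formula to construct an exact TAP solution for every signal strength $\lambda>1$, and show that it is linearly stable for AMP. They prove convergence of AMP at fixed dimension, from a spectral start, for sufficiently large $\lambda$. Theorem~\ref{t:conv} gives convergence in the entire stable region of the SK model, with a macroscopic basin and the optimal rate. This includes parameters where the Onsager coefficient $\beta^2(1-q)$ exceeds one.
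\item Li and Wei \cite{LW} decompose AMP iterates into a Gaussian part and a residual. For $\lambda$ slightly above one they follow $N/\operatorname{polylog}N$ steps, far more than the $o(\log N/\log\log N)$ steps of the general theory \cite{RV}. Our splitting of the field is a version of their decomposition. The smoothing argument, which controls the residual when the iteration is unstable, appears to be new.
\end{itemize}

The bulk spectrum of the TAP Hessian at Bolthausen's iterates is studied in \cite{GSS2}. Celentano \cite{Ce} obtained bounds of the kind in Corollary~\ref{c:phys}(a) by Gaussian comparison, and Brennecke, Xu and Yau \cite{BXY} carried his method over to the SK model with a field. Here concavity is a by-product of the dynamics. Replica symmetry up to the AT line is due to Lopatto \cite{Lo}. Corollary~\ref{c:phys}(b) combines Theorem~\ref{t:conv} with results of Chen and Tang \cite{CT} and of Kusuoka and Nakajima \cite{KN}.

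The form $\ell+\ell^*$ is borrowed from the Fock space model of a semicircular variable \cite{VDN}. Estimating a norm from a random direction is an old device in numerical analysis \cite{Di}; we use it at the scale of large deviations.

\section{A Gaussian representation of the disorder}\label{s:gauss}

Unless stated otherwise, $C,c>0$ and the constants in $O(\cdot)$ depend on $\beta,h$ only. For a vector, $O(\cdot)$ refers to its norm. We fix a small $\delta_0=\delta_0(\beta,h)$ and work with parameters
\begin{equation}\label{range}
N^{-1/10}\le\delta\le\delta_0,\qquad n\le\delta^5N .
\end{equation}
Then $N$ is large, and factors of size $N^C$ or $(C/\delta)^{C\delta^3N}$ are absorbed by $e^{-c\delta^2N}$.

Let $v_1,\dots,v_n\in\R^N$ be {\sf adapted}, meaning that each $v_k$ is a measurable function of $Jv_1,\dots,Jv_{k-1}$. We construct $\ell$ on an enlarged probability space.

We first deal with the zero diagonal. Split $\{1,\dots,N\}$ into $M=\lceil C_0\delta^{-2}\rceil$ blocks $I_1,\dots,I_M$ of size at most $2N/M$, where $C_0$ is a large absolute constant. Let $J^\circ$ be the block diagonal part of $J$. Let $W$ be a GOE matrix (variance $1/N$ off the diagonal, $2/N$ on it) that agrees with $J$ outside the diagonal blocks and is sampled afresh inside them. Then $W$ is independent of $J^\circ$, and
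\begin{equation}\label{block}
Jv=J^\circ v+\sum_{p=1}^M\I_{I_p^c}\,W(\I_{I_p}v).
\end{equation}

Put $V_0=\{0\}$. Let $V_k$ be spanned by $V_{k-1}$ and the vectors $\I_{I_p}v_k$, $p\le M$, and add standard basis vectors in order until $\dim V_k=kM$. Let $P_k$ be the orthogonal projection on $V_k$, and $V:=V_n$. Gram--Schmidt gives a basis $z_1,\dots,z_{nM}$ of $V$, orthonormal for $\la\cdot,\cdot\ra$, whose first $kM$ elements span $V_k$. Let $\Pi_j$ be the projection on $\spn\{z_1,\dots,z_j\}$. With independent standard Gaussian vectors $\tilde\gamma_j\in\R^N$, define
\[
\gamma_j:=(1-\Pi_j)Wz_j+\Pi_j\tilde\gamma_j,\qquad
\ell u:=\sum_{j\le nM}\la z_j,u\ra\gamma_j,\qquad
\ell^*u=\sum_{j\le nM}\la\gamma_j,u\ra z_j .
\]
Let $\cG_j$ be generated by $J^\circ$ and $(Wz_i,\tilde\gamma_i)_{i\le j}$, and put $\cF_k:=\cG_{kM}$. By \eqref{block}, $v_k$ and $z_1,\dots,z_{kM}$ are $\cF_{k-1}$-measurable. By rotation invariance and induction, given $\cG_{j-1}$, the compression of $W$ to $\{z_1,\dots,z_{j-1}\}^\perp$ is a GOE matrix on that space, with the same variances. Hence $\gamma_j$ is a standard Gaussian vector independent of $\cG_{j-1}$. In particular the $\gamma_j$ are i.i.d.

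\begin{lem}\label{l:rep}
Let $\pi$ be the empirical law of $(m^{(0)}_i,m^{(1)}_i)_{i\le N}$. With probability at least $1-e^{-c\delta^2N}$, we have $\|\ell\|_\op\le2$ and:
\begin{itemize}
\item[(i)] $\|Jv-\ell v-\ell^*v\|\le\delta\|v\|$ for all $v\in V$;
\item[(ii)] $\|(1-P_{k-1})\ell^*v_k\|\le\delta\|v_k\|$ for all $k\le n$;
\item[(iii)] for all $w_1,w_2,w_3$ in the unit ball of $V$, the empirical law of the coordinates of
\[(m^{(0)},m^{(1)},\ell w_1,\ell w_2,\ell w_3)\]
is within quadratic Wasserstein distance $\delta$ of $\pi\otimes\mathcal N\big(0,(\la w_i,w_j\ra)_{i,j\le3}\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $nM\le C\delta^3N$. Each bound below fails with probability at most $e^{-c\delta^2N}$. The standard bounds on norms of Gaussian matrices give $\|\ell\|_\op\le2$. Applied block by block, they give $\|J-W\|_\op\le\delta/2$ if $C_0$ is large.

(i) Since $\gamma_j-Wz_j\in V$, the symmetric operator $\ell+\ell^*-W$ maps $V$ into $V$. For $i<j$ we have $\la z_i,Wz_j\ra=\la\gamma_i,z_j\ra$. Its matrix in the basis $(z_j)$ therefore has the entries $\la z_i,\tilde\gamma_j\ra$ for $i<j$, and $2\la z_j,\tilde\gamma_j\ra-\la z_j,Wz_j\ra$ on the diagonal. Revealing the columns in order shows that these are independent centered Gaussians of variance $1/N$ and $6/N$, respectively. So this $nM\times nM$ matrix has norm at most $\delta/2$.

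(ii) Given $\cF_{k-1}$, the variables $\la\gamma_j,v_k\ra$, $j>(k-1)M$, are independent centered Gaussians of variance $\|v_k\|^2/N$. A $\chi^2$ bound gives the claim.

(iii) In the basis $(z_j)$, this is a statement about the $\gamma_j$ alone. Fix the coefficients of $w_1,w_2,w_3$. The distance in question is then a $\sqrt{3/N}$-Lipschitz function of $N$ independent standard Gaussian points of $\R^3$. To bound its mean, cut $[-1,1]^2$ into $O(N^{1/4})$ squares of side at most $N^{-1/8}$, and group the indices $i$ by the square containing $(m_i^{(0)},m_i^{(1)})$. The empirical law of $j$ standard Gaussian points of $\R^3$ has mean squared distance $O(j^{-1/2})$ from the Gaussian law \cite[Theorem~1]{FG}. Using this in each group shows that the mean is $O(N^{-1/8})$, which is less than $\delta/4$. By Gaussian concentration the distance is at most $\delta/2$. Both laws are $O(1)$-Lipschitz in the coefficients, so a union bound over a net of size $(C/\delta)^{3nM}$ completes the proof.
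\end{proof}

We mostly use (iii) through the following rules. Let $H$ and its first three derivatives be $O(1)$. Let $v,w\in V$ with $\|v\|\le1$, and put $Z_v:=\beta\|v\|Z$. Then
\begin{gather}
\la H(\beta\ell v)\ra=\EE H(Z_v)+O(\delta),\qquad \ell^*H(\beta\ell v)=\beta\,\EE H'(Z_v)\,v+O(\delta),\label{r1}\\
\ell^*\big(H(\beta\ell v)\,\ell w\big)=\EE H(Z_v)\,w+\beta^2\,\EE H''(Z_v)\,\la v,w\ra v+O(\delta\|w\|).\label{r2}
\end{gather}
Moreover, for all $e,u\in\R^N$ with $\max_i|e_i|=O(1)$,
\begin{equation}\label{r3}
\|e\,\ell u\|+\|\ell^*(eu)\|\le C(\|e\|^{1/2}+\delta)\|u\| .
\end{equation}
To see this, let $\|w\|=1$ and use (iii) to couple a uniformly chosen coordinate of $(\ell v,\ell w)$ with a Gaussian pair $(Y,Y')$. Consider the average of $H(\beta\ell v)(\ell w)^j$ for $j\le2$. Replacing first $\ell w$ by $Y'$ and then $\ell v$ by $Y$ costs $O(\delta)$, by Cauchy--Schwarz. Gaussian integration by parts now gives \eqref{r1} and the quadratic form of \eqref{r2}. The latter suffices because the operators in \eqref{r2} are symmetric on $V$. Finally $\|e\,\ell w\|\le(3\la e^4\ra)^{1/4}+O(\delta)$. Since $\ell$ vanishes on $V^\perp$, this and duality give \eqref{r3}.

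\section{Propagation of fields and covariances}\label{s:step}

From now on the adapted sequence begins with the iterates: $v_k=m^{(k)}$ for $k\le n_0$, where $n_0\le n$. For these $k$ define
\begin{gather*}
p_k:=P_{k-1}m^{(k)},\qquad s_k:=\|m^{(k)}-p_k\|^2=q_N^{(k)}-\|p_k\|^2,\\
\eta_k:=\beta P_{k-1}\ell^*m^{(k)}-\beta^2(1-q_N^{(k)})\,m^{(k-1)},\qquad x_k:=\beta\ell p_k+\eta_k .
\end{gather*}
All four are $\cF_{k-1}$-measurable. We call $s_k$ the {\sf innovation}. We also set
\[
F_s(x):=\EE f(x+\beta\sqrt sZ).
\]
This function and each of its $x$-derivatives are bounded and Lipschitz in $(s,x)$.

\begin{lem}\label{l:step}
There is an event $\cE$ of probability at least $1-e^{-c\delta^2N}$ on which the conclusions of Lemma~\ref{l:rep} hold and, for all $1\le k<n_0$,
\begin{align}
m^{(k+1)}&=f(\beta\ell m^{(k)}+\eta_k)+O(\delta),\label{s1}\\
q_N^{(k+1)}&=1-\la F_{s_k}'(x_k)\ra+O(\delta),\qquad p_{k+1}=P_kF_{s_k}(x_k)+O(\delta),\label{s2}\\
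\eta_{k+1}&=P_{k-1}\big[\beta\ell^*F_{s_k}(x_k)-\beta^2\la F'_{s_k}(x_k)\ra\,p_k\big]+O(\delta).\label{s3}
\end{align}
\end{lem}

\begin{proof}
Parts (i) and (ii) of Lemma~\ref{l:rep} give \eqref{s1}. So we may replace $m^{(k+1)}$ by
\[
\hat m:=f\big(x_k+\beta\ell(m^{(k)}-p_k)\big).
\]
Condition on $\cF_{k-1}$. The coordinates of $\hat m$ are independent and bounded, with mean vector $\mu:=F_{s_k}(x_k)$. Since $f^2=1-f'$, Hoeffding's inequality gives the first part of \eqref{s2}.

The space $V_k+\ell V_{k-1}$ is fixed by the conditioning and has dimension at most $2nM$. By Hoeffding's inequality and a $\frac12$-net of its unit sphere, the projection of $\hat m-\mu$ on it has norm at most $\delta$. This gives the second part of \eqref{s2}, and also
\[
P_{k-1}\ell^*\hat m=P_{k-1}\ell^*\mu+O(\delta).
\]
For a unit vector $w\in V_k\cap V_{k-1}^\perp$, the product $\la\ell w,\hat m\ra$ is an average of $N$ independent sub-Gaussian variables. By Gaussian integration by parts its mean is $\beta\la F'_{s_k}(x_k)\ra\la w,m^{(k)}\ra$. A second net gives
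\[
(P_k-P_{k-1})\ell^*\hat m=\beta\la F'_{s_k}(x_k)\ra\,(m^{(k)}-p_k)+O(\delta).
\]
Insert the last two displays and \eqref{s2} into the definition of $\eta_{k+1}$. The multiples of $m^{(k)}$ cancel, and \eqref{s3} remains. Each estimate fails with probability at most $e^{-c\delta^2N}$, and we sum over $k$.
\end{proof}

We record what this implies on $\cE$. By \eqref{r1}, the bracket in \eqref{s3} is $O(\delta)$ if $x_k$ is replaced by $\beta\ell p_k$. Therefore
\begin{equation}\label{eta}
\eta_{k+1}=P_{k-1}\big[\beta\ell^*(d_k\eta_k)-\beta^2\la e_k,\eta_k\ra\,p_k\big]+O(\delta),
\end{equation}
where $d_k:=\int_0^1F_{s_k}'(\beta\ell p_k+y\eta_k)\,dy$, and $e_k$ is the same integral with $F''_{s_k}$. As $P_0=0$, it follows that
\begin{equation}\label{crude}
\|\eta_k\|\le C^k\delta\qquad(2\le k\le n_0).
\end{equation}
Next, \eqref{s1} and Lemma~\ref{l:rep}(iii) give
\begin{equation}\label{ov}
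q_N^{(k+1,k'+1)}=\psi\big(q_N^{(k,k')},q_N^{(k)},q_N^{(k')}\big)+O(\delta+\|\eta_k\|+\|\eta_{k'}\|).
\end{equation}
Finally, \eqref{s2} gives $s_{k+1}\ge q_N^{(k+1)}-\|F_{s_k}(x_k)\|^2-O(\delta)$. For $0\le s\le x\le1$ put $S(s,x):=\phi(x)-\psi(x-s,x,x)$, and note that $\psi(x-s,x,x)=\EE F_s(\beta\sqrt{x-s}\,Z)^2$. We obtain
\begin{equation}\label{inn}
s_{k+1}\ge S(s_k,q_N^{(k)})-C(\delta+\|\eta_k\|),\qquad s_2\ge c\,q_N^{(1)}-C\delta .
\end{equation}
For the second bound we used that $s_1=q_N^{(1)}$, that the coordinates of $x_1$ lie in $[-\beta^2,\beta^2]$, and that for $x$ in this interval
\[
1-F_s'(x)-F_s(x)^2=\Var f(x+\beta\sqrt sZ)\ge\beta^2sF'_s(x)^2\ge cs .
\]

\section{Fixed points and their stability}\label{s:fix}

\subsection{The scalar maps}
It is shown in \cite[Section~6]{GSS} that the iterates of $\phi$ converge to $q$. The convergence is uniform on $[0,1]$ if $h>0$ or $\beta\le1$, and otherwise on $[x_0,1]$ for each $x_0>0$.

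The derivative $\partial_t\psi(t,x,x)=\beta^2\EE f'(\beta Z')f'(\beta Z'')$ is positive and continuous. Hence $S$ increases in $s$, and $R(s,x):=S(s,x)/s$ extends to a positive continuous function on $\{0\le s\le x\le1\}$, with $R(0,q)=\alpha$.

Let $q>0$. The function $\varphi$ is increasing on $[-q,q]$, with $\varphi(q)=q$ and $\varphi'(q)=\alpha$. By the Hermite expansion it is a power series with non-negative coefficients, and it is not affine. So it is strictly convex on $[0,q]$, and $|\varphi(t)|\le\varphi(|t|)$, $\varphi'(t)\le\varphi'(|t|)$. This has the following consequences.
\begin{itemize}
\item We have $\tq=q$ if and only if $\alpha\le1$. If $h=0$ and $\beta>1$, then $\tq=0<q$, so $\alpha>1$.
\item The number $\tilde\alpha:=\varphi'(\tq)$ is less than $1$ unless $\alpha=1$. If $\alpha>1$, then $R(s,q)>1$ for $0\le s<q-\tq$.
\item The only fixed point of $\varphi$ in $[-\tq,\tq]\cup(-q,q)$ is $\tq$. By monotonicity, the iterates of $\varphi$ converge to $\tq$ uniformly on $[-q,q]$ if $\alpha\le1$, and on $[-t_*,t_*]$ for each $t_*<q$ if $\alpha>1$.
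\end{itemize}
If $q=0$, then $h=0$, $\tq=0$ and $\alpha=\beta^2\le1$, and we put $\tilde\alpha:=\alpha$. In all cases the function $F:=F_{q-\tq}$ satisfies
\begin{equation}\label{F}
\EE F(\beta\sqrt{\tq}Z)^2=\tq,\qquad \beta^2\,\EE F'(\beta\sqrt{\tq}Z)^2=\tilde\alpha .
\end{equation}

\begin{lem}\label{l:theta}
If $\alpha\le1$, then $|\phi'(q)|\le\sqrt\alpha$, with strict inequality for $h>0$.
\end{lem}

\begin{proof}
For $h=0$ we have $q=0$ and $\phi'(0)=\alpha$. Let $h>0$ and evaluate all functions at $\beta\sqrt qZ$. Since $ff''=-2f^2f'$,
\[
\phi'(q)=\beta^2\,\EE(ff')'=\alpha-2\beta^2\,\EE f^2f'<\alpha\le\sqrt\alpha .
\]
Integration by parts also gives $\phi'(q)=\beta q^{-1/2}\EE Zff'$. The integrand is negative only if $Z<0$ and $0<f<\tanh h$. By Cauchy--Schwarz, $-\phi'(q)\le\sqrt\alpha\,\tanh(h)/\sqrt{2q}$. It remains to note that $q\ge\EE f^2\I_{Z>0}>\frac12\tanh^2h$.
\end{proof}

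In the rest of this section and in the next one, we assume $q_N^{(1)}\ge\kappa$ if $\alpha>1$.

\begin{lem}\label{l:ov}
For each $\eps>0$ there are $K_1\ge2$ and $\tau\in(0,\eps]$, depending only on $\beta,h,\kappa,\eps$, such that the following holds on $\cE$. Let $n_1\le n_0$, $\delta\le\tau$, and $\|\eta_j\|\le\tau$ for $2\le j\le n_1$. Then for all $k,k'\in[K_1,n_1]$,
\begin{equation}\label{good}
|q_N^{(k)}-q|\le\eps,\qquad s_k\ge q-\tq-\eps,\qquad |q_N^{(k,k')}-\tq|\le\eps\ \text{ if }k\ne k' .
\end{equation}
\end{lem}

\begin{proof}
Suppose that the iterates of a continuous self-map of a compact interval converge to a point, uniformly on a set $U$. Given a tolerance, there is $j_0$ such that every sequence that starts in $U$ and follows the map with small enough errors is within that tolerance of the point at steps $j_0,\dots,2j_0$. If $U$ contains a neighbourhood of the point, restarting extends this to all later steps.

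\emph{Variances.} By \eqref{ov}, $(q_N^{(k)})_{k\ge2}$ follows $\phi$ with errors $O(\tau)$. If $\alpha>1$, then $q_N^{(2)}\ge s_2\ge c\kappa/2$ by \eqref{inn}. So for small $\tau$, after a bounded number of steps, $q_N^{(k)}$ stays as close to $q$ as we wish.

\emph{Innovations.} Suppose $q_N^{(1)}\ge\kappa$, with $\alpha$ arbitrary. Let $\lambda,s_*>0$ satisfy $R(s,q)>\lambda$ for $0\le s\le\min\{s_*,q\}$. By continuity, $S(s,x)\ge\lambda\min\{s,s_*\}$ for $x$ near $q$. Use this in \eqref{inn} from some fixed step $K_2$ on, and use $\min R>0$ before. We find $s_\circ\in(0,s_*]$ such that, for all small $\tau$,
\begin{equation}\label{inn2}
s_{K_2}\ge s_\circ,\qquad s_{k+1}\ge\lambda\min\{s_k,s_*\}-C\tau\quad(K_2\le k<n_1).
\end{equation}
If $\alpha>1$, take $s_*\in(0,q-\tq)$ with $s_*\ge q-\tq-\eps$, and $\lambda>1$. If $C\tau\le(\lambda-1)s_\circ/2$, then $s_k\ge s_*$ from a bounded step on. If $\alpha\le1$, the claim on $s_k$ is trivial.

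\emph{Covariances.} Let $k>k'$ be large. By \eqref{ov} and the uniform continuity of $\psi$, the sequence $(q_N^{(k+j,k'+j)})_{j\ge0}$, truncated to $[-q,q]$, follows $\varphi$ with errors as small as we wish. If $\alpha>1$, then $m^{(k')}\in V_{k-1}$ implies
\[
|q_N^{(k,k')}|=|\la p_k,m^{(k')}\ra|\le\big((q_N^{(k)}-s_*)\,q_N^{(k')}\big)^{1/2}\le q-s_*/4 .
\]
In every case the sequence starts in a set on which the iterates of $\varphi$ converge uniformly to $\tq$. Its term of index $j_0$ is therefore as close to $\tq$ as we wish. Since $k>k'$ were arbitrary large indices, the claim follows.
\end{proof}

\subsection{The linearized maps}
For $a\in V$ with $\|a\|\le1$, define operators on $\R^N$ by
\[
Aw:=\beta F'(\beta\ell a)\,\ell w,\qquad Bw:=\beta\ell^*\big(F'(\beta\ell a)w\big)-\beta^2\la F''(\beta\ell a),w\ra\,a .
\]
For $\Lambda\ge1$ put $|w|_a:=\|w\|+\Lambda|\la a,w\ra|$, and let $|\cdot|_*$ be the dual norm. Then
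\[
(1+\Lambda)^{-1}\|w\|\le|w|_*\le\|w\|\le|w|_a\le(1+\Lambda)\|w\| .
\]
An orthogonal projection that fixes $a$ has norm at most one for $|\cdot|_a$, hence also for $|\cdot|_*$.

\begin{lem}\label{l:lin}
Let $\alpha\ne1$ and $\rho_0\in(\sqrt{\tilde\alpha},1)$. There are $\Lambda,\eps_0>0$, depending only on $\beta,h,\rho_0$, such that the following holds on $\cE$. If $\delta$, $\big|\|a\|^2-\tq\big|$ and $\|F(\beta\ell a)-a\|$ are at most $\eps_0$, then $|Bw|_*\le\rho_0|w|_*$ for all $w$. If moreover $\alpha<1$, then $|Aw|_a\le\rho_0|w|_a$ for all $w$.
\end{lem}

\begin{proof}
We have $B^*w=Aw-\beta^2\la a,w\ra F''(\beta\ell a)$. By \eqref{r2} with $H=F'^2$, and by \eqref{F},
\[
\max\{\|Aw\|,\|B^*w\|\}\le\sqrt{\tilde\alpha+C\eps_0}\,\|w\|+C|\la a,w\ra| .
\]
Put $\theta:=\beta^2\EE(FF')'(\beta\sqrt{\tq}Z)$. Replace $a$ by $F(\beta\ell a)$ in the left slot and use \eqref{r1}. This gives
\[
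\la a,Aw\ra=\theta\la a,w\ra+O(\eps_0\|w\|),\qquad
\la a,B^*w\ra=\tilde\alpha\la a,w\ra+O(\eps_0\|w\|),
\]
since $\theta-\beta^2\EE(FF'')(\beta\sqrt{\tq}Z)=\tilde\alpha$. As $\tilde\alpha\le\sqrt{\tilde\alpha}$,
\[
|B^*w|_a\le\big(\sqrt{\tilde\alpha+C\eps_0}+C\Lambda\eps_0\big)\|w\|+\big(C+\Lambda\sqrt{\tilde\alpha}\big)|\la a,w\ra| .
\]
This is at most $\rho_0|w|_a$ if we take $\Lambda$ large and then $\eps_0$ small. Duality gives the claim for $B$. If $\alpha<1$, then $F=f$, $\tilde\alpha=\alpha$ and $\theta=\phi'(q)$. By Lemma~\ref{l:theta}, the last display then holds for $A$ as well.
\end{proof}

\section{Long times}\label{s:long}

\subsection{Off the AT line}

\begin{prop}\label{p:long}
Let $\alpha\ne1$ and $\eps>0$. There are $K_0$ and $\delta\in(0,\eps]$, depending only on $\beta,h,\kappa,\eps$, such that on $\cE$ we have $\|\eta_k\|\le\eps$ for $2\le k\le n_0$, and \eqref{good} holds for all $k,k'\in[K_0,n_0]$.
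\end{prop}

Take $n=n_0=\lfloor\delta^5N\rfloor$ and note that $V_{k-1}$ contains $m^{(1)},\dots,m^{(k-1)}$. Then Proposition~\ref{p:long} proves Theorem~\ref{t:long} for $\alpha>1$.

\begin{proof}
Fix $\rho_0\in(\sqrt{\tilde\alpha},1)$ and take $\Lambda$ from Lemma~\ref{l:lin}. We may assume that $\eps$ is small. Take $K_1,\tau$ from Lemma~\ref{l:ov}, and put $L:=\lceil1/\eps\rceil$, $K_0:=K_1+L+1$ and $\tau':=\tau/(1+\Lambda)$. By \eqref{crude}, a small $\delta\le\tau$ ensures $\|\eta_j\|\le\tau'$ for $2\le j\le\min\{K_0,n_0\}$. We may thus assume $n_0>K_0$. Set
\[
a:=\frac1L\sum_{j=K_1}^{K_1+L-1}m^{(j)} .
\]
We show by induction that $|\eta_j|_*\le\tau'$ for $2\le j\le n_0$. This implies $\|\eta_j\|\le\tau$, and Lemma~\ref{l:ov} then completes the proof.

Assume the claim up to $k$, where $K_0\le k<n_0$. Then \eqref{good} holds on $[K_1,k]$. For $K_0-1\le j\le k$ we have $a\in V_{j-1}$, and so
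\[
\|a\|^2=\tq+O(\eps),\qquad \la a,p_j\ra=\la a,m^{(j)}\ra=\tq+O(\eps),\qquad\|p_j\|^2\le\tq+2\eps .
\]
It follows that
\begin{equation}\label{trunk}
p_j=a+O(\sqrt\eps),\qquad s_j=q-\tq+O(\sqrt\eps).
\end{equation}
Now \eqref{s2} at step $K_0-1$ gives $\la a,F(\beta\ell a)\ra=\la a,p_{K_0}\ra+O(\sqrt\eps)=\tq+O(\sqrt\eps)$. By \eqref{r1} and \eqref{F}, $\|F(\beta\ell a)\|^2=\tq+O(\eps)$. Hence $\|F(\beta\ell a)-a\|=O(\eps^{1/4})$, and Lemma~\ref{l:lin} applies.

By \eqref{trunk}, $d_k=F'(\beta\ell a)+O(\sqrt\eps)$ and $e_k=F''(\beta\ell a)+O(\sqrt\eps)$. So \eqref{eta} and \eqref{r3} yield
\[
\eta_{k+1}=P_{k-1}B\eta_k+O(\eps^{1/4}\|\eta_k\|+\delta).
\]
For small $\eps$ we conclude that $|\eta_{k+1}|_*\le\frac{1+\rho_0}2|\eta_k|_*+C\delta$. This is at most $\tau'$ if $\delta$ is small.
\end{proof}

\subsection{On the AT line / Proof of Theorem~\ref{t:long} for $\alpha=1$}
Let $N$ be large, and take $\delta=N^{-1/10}$, $\tau=N^{-1/16}$ and $n=n_0=\lfloor N^{1/80}\rfloor$. Then $\PP(\cE^c)\le e^{-cN^{4/5}}$. By Lemma~\ref{l:ov}, it suffices to show on $\cE$ that $\|\eta_j\|\le\tau$ for $2\le j\le n$. For $j=2$ this follows from \eqref{crude}. Assume it for $2\le j\le k$, where $k<n$.

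For $2\le t\le k$ put $G_t:=\beta\ell m^{(t)}$ and
\[
B_tw:=\beta\ell^*(f'(G_t)w)-\beta^2\la f''(G_t),w\ra\,m^{(t)},\qquad
\alpha_t:=\max\big\{1,\beta^2\EE f'(\beta\|m^{(t)}\|Z)^2\big\}.
\]
By Lemma~\ref{l:rep}(ii) and \eqref{s1}, and then by \eqref{r1} and \eqref{r3},
\begin{equation}\label{etac}
\begin{aligned}
\eta_{t+1}&=\beta\ell^*f(G_t+\eta_t)-\beta^2\la f'(G_t+\eta_t)\ra\,m^{(t)}+O(\delta)\\
&=B_t\eta_t+O(\delta+\tau^{3/2}).
\end{aligned}
\end{equation}

We claim that $\prod_{t=2}^k\alpha_t\le C$. If $h=0$, then $\beta=1$ and all factors equal $1$. If $h>0$, then $|\phi'(q)|<1$ by Lemma~\ref{l:theta}. Lemma~\ref{l:ov} and \eqref{ov} then give $|q_N^{(t)}-q|\le C(e^{-ct}+\tau)$. So $\alpha_t\le1+C(e^{-ct}+\tau)$, and the claim follows from $n\tau\le1$.

Next, $B_t$ shifts the iterates backwards: for $1\le j<k$,
\begin{equation}\label{shift}
B_tm^{(1)}=O(\tau),\qquad B_tm^{(j+1)}=c_{tj}\,m^{(j)}+O(\tau),
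\end{equation}
where $|c_{t1}|\le\beta^2$ and $|c_{tj}|\le\sqrt{\alpha_t\alpha_j}$ for $j\ge2$. To see this, test against a unit vector $w\in V$ and apply Lemma~\ref{l:rep}(iii) to $(m^{(t)},m^{(j)},w)$. Call the Gaussians $(Y_t,Y_j,Y)$. For $j\ge2$, \eqref{s1} shows that up to $O(\tau)$,
\begin{align*}
\la w,B_tm^{(j+1)}\ra&=\beta\,\EE\big[Yf'(\beta Y_t)f(\beta Y_j)\big]-\beta^2\,\EE\big[f''(\beta Y_t)f(\beta Y_j)\big]\la w,m^{(t)}\ra\\
&=\beta^2\,\EE\big[f'(\beta Y_t)f'(\beta Y_j)\big]\la w,m^{(j)}\ra .
\end{align*}
For $j=1$, the argument $\beta Y_1$ is shifted by an independent copy of a coordinate of $\eta_1$, which is a multiple of $m^{(0)}$. For $B_tm^{(1)}$, the factor $f(\beta Y_j)$ is replaced by an independent copy of a coordinate of $m^{(1)}$. The same computation applies in both cases.

Let $\|w_{k+1}\|=1$, put $w_t:=B_t^*w_{t+1}$ for $2\le t\le k$, and let $\bar w:=\max_t\|w_t\|$. By \eqref{shift},
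\[
\la m^{(j+1)},w_t\ra=c_{tj}\la m^{(j)},w_{t+1}\ra+O(\tau\bar w),\qquad \la m^{(1)},w_t\ra=O(\tau\bar w).
\]
Start from $\la m^{(t)},w_{t+1}\ra$ and iterate until $m^{(1)}$ or $w_{k+1}$ is reached. No index of the coefficients occurs twice, so $|\la m^{(t)},w_{t+1}\ra|\le C(1+n\tau\bar w)$. By \eqref{r2},
\[
\|w_t\|\le(\sqrt{\alpha_t}+C\delta)\|w_{t+1}\|+C|\la m^{(t)},w_{t+1}\ra| .
\]
Hence $\bar w\le Cn(1+n\tau\bar w)$. Since $n^2\tau\to0$, we get $\bar w\le Cn$. Thus $\|B_k\cdots B_t\|_\op\le Cn$ for $2\le t\le k$. Now \eqref{etac} gives $\|\eta_{k+1}\|\le Cn^2(\delta+\tau^{3/2})\le\tau$, which closes the induction.\qed

\section{Convergence at fixed $N$}\label{s:conv}

\subsection{Overview}
In this section $\alpha<1$ and $\rho\in(\sqrt\alpha,1)$, and constants may also depend on $\rho$. The iteration reads $X_{k+1}=\Phi(X_k)$, where $X_k:=(m^{(k)},m^{(k-1)})$ and
\[
\Phi(x,x^-):=\big(f(\beta Jx-\beta^2(1-\|x\|^2)x^-),\,x\big).
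\]
For $x^+,x,x^-\in\Q$ define an operator on $\R^{2N}$ by
\[
\mathsf L[x^+,x,x^-](u,u'):=\Big(\big(1-(x^+)^2\big)\big(\beta Ju-\beta^2(1-\|x\|^2)u'+2\beta^2\la x,u\ra x^-\big),\,u\Big).
\]
If $\Phi(x,x^-)=(x^+,x)$, this is the derivative of $\Phi$ at $(x,x^-)$. The event $\|J\|_\op\le3$ has probability at least $1-Ce^{-cN}$. On it, all these operators have norm at most a constant $C_2\ge1$, and $\Phi$ is $C_2$-Lipschitz on $\Q^2$. The key estimate is the following.

\begin{prop}\label{p:jac}
There are $T,K_0\in\N$ and $r_0,c>0$ with the following property. For every $K\ge K_0$ and all $N\ge N_0(K)$, with probability at least $1-e^{-cN}$, we have $\|J\|_\op\le3$ and
\[
\big\|\mathsf L[x_T^+,x_T,x_T^-]\cdots\mathsf L[x_1^+,x_1,x_1^-]\big\|_\op\le\rho^T
\]
whenever all $3T$ arguments lie in $\Q$ and within distance $r_0$ of $m^{(K)}$.
\end{prop}

It matters that $T$ and $r_0$ do not depend on $K$. We first deduce the main results.

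\begin{proof}[Proof of Theorem~\ref{t:conv}]
We may assume that $N$ is large. Put
\[
r_1:=\frac{r_0}{2C_2^T},\qquad \xi:=\frac{(1-\rho)r_1}{4C_2}.
\]
By Proposition~\ref{p:long}, we can fix $K\ge K_0$ such that, with probability at least $1-e^{-cN}$,
\[
\|m^{(K\pm1)}-m^{(K)}\|\le\xi/(2TC_2^T).
\]
Work on the intersection of this event with that of Proposition~\ref{p:jac}. Let $\bar X:=(m^{(K)},m^{(K)})$. Comparing $\bar X$ with $X_K$ gives $\|\Phi(\bar X)-\bar X\|\le\xi/(TC_2^{T-1})$. Hence $\|\Phi^t(\bar X)-\bar X\|\le\xi$ for $t\le T$.

Let $\mathcal B$ be the set of points of $\Q^2$ within distance $r_1$ of $\bar X$. For $t\le T$, the set $\Phi^t(\mathcal B)$ lies within distance $C_2^Tr_1+\xi\le r_0$ of $\bar X$. Since $\mathcal B$ is convex, Proposition~\ref{p:jac} and the chain rule show that $\Phi^T$ is $\rho^T$-Lipschitz on $\mathcal B$. It maps $\mathcal B$ into itself, because $\rho^Tr_1+\xi\le r_1$. So it has a unique fixed point $X^*\in\mathcal B$, and $\|X^*-\bar X\|\le r_1/(4C_2)$. The point $\Phi(X^*)$ also lies in $\mathcal B$ and is fixed by $\Phi^T$. Therefore $\Phi(X^*)=X^*$, which means that both components of $X^*$ equal one solution of \eqref{TAP}.

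Every orbit that starts in $\mathcal B$ is within $C\rho^k$ of $X^*$ after $k$ steps. Let $r:=r_1/(2C_2^K)$. Starting values within distance $r$ of $X^*$ lie in $\mathcal B$. Those within distance $r$ of $X$ are in $\mathcal B$ after $K-1$ steps.

It remains to show that the limit does not depend on $X$. Define $m^*$ as the limit of the iteration started at $(0,0)$ if it exists, and as $0$ otherwise. Join $(0,0)$ to $X$ by at most $\lceil2/r\rceil+1$ deterministic points of $\Q^2$ with consecutive distances at most $r$. Apply the above to each of them. Outside an event of probability $Ce^{-cN}$, consecutive points have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long} for $\alpha<1$]
By \eqref{rate}, $|q_N^{(k,k')}-q_N^{(K)}|\le4C\rho^K$ for all $k,k'\ge K$. Take $K$ large and apply Proposition~\ref{p:long} to $q_N^{(K)}$. The bound on the distance is trivial, since $\tq=q$.
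\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:phys}]
(a) On the event in the proof of Theorem~\ref{t:conv}, every such $m$ is within distance $r_0$ of $m^{(K)}$. So $\mathsf L:=\mathsf L[m,m,m]$ satisfies $\|\mathsf L^t\|_\op\le C\rho^t$ for all $t$. For $z\ge1$ consider the symmetric operator
\[
\mathsf H(z):=z\diag\Big(\frac1{1-m^2}\Big)+\frac{\beta^2(1-\|m\|^2)}z-\beta J-2\beta^2\la m,\cdot\ra m .
\]
Then $\mathsf H(1)=-\nabla^2\TAP(m)$. If $\mathsf H(z)u=0$, then $\mathsf L(zu,u)=z(zu,u)$, so $u=0$. Since $\mathsf H(z)$ is positive definite for large $z$, it is so for $z=1$. Finally $(1-\mathsf L)(u,u)=((1-m^2)\mathsf H(1)u,0)$ and $\|(1-\mathsf L)^{-1}\|_\op\le C$. This gives $\|u\|\le C\|\mathsf H(1)u\|$.

(b) By \cite[Theorem~1.1]{KN}, the mean squared deviation of the overlap of two Gibbs replicas from $q$ is $O(1/N)$, uniformly on compact subsets of $\{\beta,h>0,\ \alpha<1\}$. Under such locally uniform concentration, \cite[Theorem~3]{CT} states that $\lim_k\lim_N\E\|m^{(k)}-m^{\rm Gibbs}\|^2=0$ for \eqref{rec} with $m^{(0)}=0$ and $m^{(1)}\equiv\sqrt q$. Combine this with \eqref{rate}.
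\end{proof}

\subsection{Products of Jacobians / Proof of Proposition~\ref{p:jac}}
Fix $\sqrt\alpha<\rho_0<\rho_1<\rho$ and take $\Lambda$ from Lemma~\ref{l:lin}. Let $\eps>0$ be a small constant, fixed in Step~1, and take $K_0,\delta$ from Proposition~\ref{p:long}. Let $K\ge K_0$, $a:=m^{(K)}$ and $b:=\beta^2(1-q)$. For $D\in[0,1]^N$ put
\[
\mathsf L_D(u,u'):=\big(D(\beta Ju-bu'+2\beta^2\la a,u\ra a),\,u\big).
\]
Call $D$ {\sf admissible} if it is a fixed measurable function of $a$ with $\|D-(1-a^2)\|^2\le\eps$.

\smallskip
\emph{Step 1: one direction.} We claim that there are $C_1,c_1>0$, independent of $K$ and $T$, such that
\begin{equation}\label{one}
\PP\big(\|\mathsf L_{D_T}\cdots\mathsf L_{D_1}U\|>C_1\rho_1^T\big)\le e^{-c_1N}
\end{equation}
for all admissible $D_1,\dots,D_T$, all deterministic unit vectors $U=(u_1,u_0)$, and $N\ge N_0(K,T)$.

Define $(u_{t+1},u_t):=\mathsf L_{D_t}(u_t,u_{t-1})$. The sequence $m^{(1)},\dots,m^{(K+1)},u_1,\dots,u_{T+1}$ is adapted, and \eqref{range} holds for large $N$. We work on the corresponding event $\cE$, with $n_0=K+1$. Its complement has probability at most $e^{-c_1N}$, where $c_1:=c\delta^2$. By Proposition~\ref{p:long} and \eqref{s1},
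\[
\|a\|^2=q+O(\eps),\qquad f(\beta\ell a)=m^{(K+1)}+O(\eps)=a+O(\sqrt\eps).
\]
So Lemma~\ref{l:lin} applies, with $F=f$. Moreover,
\begin{equation}\label{Dt}
D_t=f'(\beta\ell a)+O(\sqrt\eps),\qquad 2aD_t=-f''(\beta\ell a)+O(\sqrt\eps).
\end{equation}
For $1\le t\le T+1$ write
\[
y_t:=\beta Ju_t-bu_{t-1}+2\beta^2\la a,u_t\ra a=:\beta\ell u_t+\omega_t .
\]
Let $t\le T$, so that $u_{t+1}=D_ty_t$. By \eqref{Dt} and \eqref{r3},
\begin{equation}\label{tri1}
u_{t+1}=Au_t+D_t\omega_t+O(\eps^{1/4}\|u_t\|).
\end{equation}
Using also Lemma~\ref{l:rep}(i),
\[
\omega_{t+1}=\beta\ell^*(D_ty_t)+2\beta^2\la aD_t,y_t\ra a-bu_t+O(\delta\|y_t\|)=By_t-bu_t+O(\eps^{1/4}\|y_t\|).
\]
For $u\in V$, the rules \eqref{r2} and \eqref{r1} give
\begin{align*}
B(\beta\ell u)&=\beta^2\EE f'(Z_a)\,u+\beta^4\EE f'''(Z_a)\la a,u\ra a-\beta^4\EE f'''(Z_a)\la a,u\ra a+O(\delta\|u\|)\\
&=bu+O(\eps\|u\|).
\end{align*}
The Onsager term therefore cancels:
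\begin{equation}\label{tri2}
\omega_{t+1}=B\omega_t+O\big(\eps^{1/4}(\|u_t\|+\|\omega_t\|)\big).
\end{equation}
Let $E_t:=|u_t|_a+\Lambda'|\omega_t|_*$ with $\Lambda':=2(1+\Lambda)^2/(\rho_1-\rho_0)$. Note that $|D_t\omega_t|_a\le(1+\Lambda)^2|\omega_t|_*$. Lemma~\ref{l:lin}, \eqref{tri1} and \eqref{tri2} give
\[
E_{t+1}\le\Big(\frac{\rho_0+\rho_1}2+C\eps^{1/4}\Big)E_t\le\rho_1E_t
\]
for a small $\eps$ depending only on $\beta,h,\rho$. Since $E_1\le C$, this proves \eqref{one}.

\smallskip
\emph{Step 2: all directions.} Write $\mathcal L:=\mathsf L_{D_T}\cdots\mathsf L_{D_1}$, and let $U_*$ be a unit top right singular vector of $\mathcal L$. Let $U$ be uniform on the unit sphere of $\R^{2N}$ and independent of $J$. Then $\|\mathcal LU\|\ge\|\mathcal L\|_\op|\la U,U_*\ra|$. For fixed $\vartheta\in(0,1)$, the formula for the area of a spherical cap gives
\[
\PP\big(|\la U,U_*\ra|\ge\vartheta\,\big|\,J\big)=(1-\vartheta^2)^{N+o(N)} .
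\]
Choose $\vartheta$, depending only on $c_1$, so that this is at least $e^{-c_1N/2}$ for large $N$. Averaging \eqref{one} over $U$, we obtain
\[
\PP\big(\|\mathcal L\|_\op>C_1\rho_1^T/\vartheta\big)\,e^{-c_1N/2}\le e^{-c_1N}.
\]
Now fix $T$ with $C_1\rho_1^T/\vartheta\le\rho^T/2$. Then
\begin{equation}\label{all}
\PP\big(\|\mathcal L\|_\op>\rho^T/2\big)\le e^{-c_1N/2}.
\end{equation}

\smallskip
\emph{Step 3: all arguments.} Let $\nu\in(0,1)$ and $\chi\in(0,\eps]$. Consider the admissible $D$ that equal $1-a^2$ outside a prescribed set of at most $\chi N$ coordinates, and take prescribed values in $\nu\mathbb Z\cap[0,1]$ on that set. There are at most $(2e/(\chi\nu))^{\chi N}$ of them.

Put $r_0:=\nu\sqrt\chi/2$, and let $x^+,x,x^-\in\Q$ be within distance $r_0$ of $a$. Then $(x^+)^2$ and $a^2$ differ by more than $\nu$ in at most $\chi N$ coordinates. So one of our $D$ differs from $1-(x^+)^2$ by at most $\nu$ in every coordinate. On the event
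\begin{equation}\label{ev}
\|J\|_\op\le3,\qquad\big|\|a\|^2-q\big|\le\nu,
\end{equation}
it follows that $\|\mathsf L[x^+,x,x^-]-\mathsf L_D\|_\op\le C\nu$.

Choose $\nu$ so small that replacing all $T$ factors changes the product by at most $\rho^T/2$ in norm. Then choose $\chi$ so small that there are at most $e^{c_1N/4}$ tuples $(D_1,\dots,D_T)$. Neither choice depends on $K$. Finally, apply Proposition~\ref{p:long} with tolerance $\nu$: after enlarging $K_0$, the event \eqref{ev} has probability at least $1-e^{-cN}$ for every $K\ge K_0$ and large $N$. A union bound over \eqref{all} completes the proof.\qed

\section{Proof of Proposition~\ref{p:sharp}}\label{s:sharp}

(a) Denote the given constant by $C_*$, and fix $\lambda\in(\rho^2,\min\{1,\alpha\})$. Since $R(0,q)=\alpha$, there is $s_*>0$ for which \eqref{inn2} applies. Fix $k>K_2$ with
\[
\tfrac12s_\circ\lambda^{k-K_2}>4C_*^2\rho^{2k-2}.
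\]
Take $n=n_0=n_1=k$. By \eqref{crude}, we can make $\tau$ in \eqref{inn2} as small as we like by choosing $\delta$ small. Then, on $\cE$,
\[
\|m^{(k)}-m^{(k-1)}\|^2\ge s_k\ge\tfrac12s_\circ\lambda^{k-K_2}>(2C_*\rho^{k-1})^2 .
\]
This excludes \eqref{rate} for every $m^*$.

(b) Since $h=0$, if $(m^{(k)})_k$ solves \eqref{rec} for $J$, then $((-1)^km^{(k)})_k$ solves it for $-J$. These two sequences have the same law, and both converge only if $m^{(k)}\to0$. Hence
\[
2\,\PP\big(\lim\nolimits_k m^{(k)}\text{ exists}\big)\le1+\PP(m^{(k)}\to0).
\]
The derivative of $\Phi$ at the origin has as eigenvalues the roots of $z^2-\beta\lambda z+\beta^2$, where $\lambda$ runs through the eigenvalues of $J$. For $\beta>1$ some root has modulus larger than one. For $\beta=1$ this is so whenever $\lambda_{\max}(J)>2$. That event has a positive limiting probability, because $N^{2/3}(\lambda_{\max}(J)-2)$ converges to the Tracy--Widom law \cite{LY}.

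Fix $J$ for which such a root exists. On $(-1,1)^{2N}$, the derivative of $\Phi$ has determinant $\pm(\beta^2(1-\|x\|^2))^N\prod_i(1-(x_i^+)^2)\ne0$. So $\Phi$ is a local diffeomorphism of this set into itself, and preimages of null sets are null. By the center-stable manifold theorem \cite[Theorem~III.7]{Sh}, the points whose orbits stay in a small neighbourhood of the origin lie on a $C^1$ submanifold of positive codimension. Every orbit that tends to the origin eventually consists of such points. The starting values of these orbits therefore form a null set. Thus $\limsup_N\PP(m^{(k)}\to0)<1$, and the claim follows.

(c) For $|Z|\le\beta/8$ we have $h+\beta\sqrt qZ\ge\beta^2/8$. So $\alpha\to0$ and $q\to1$ as $\beta\to\infty$. For large $\beta$, Theorems~\ref{t:conv} and~\ref{t:long} give $\|m^*\|^2>0.9$ with probability tending to one. If $\|J\|_\op\le3$, then on $\Q$
\[
4\beta^{-2}\TAP(m)=\la m\ra+(1-\|m\|^2)^2+O(1/\beta),
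\]
with an absolute constant. The main term exceeds $1.12$ at $m\equiv1/4$, and it is at most $1.01$ if $\|m\|^2\ge0.9$. So a maximizer of $\TAP$ on $\Q$ has $\|m\|^2<0.9$. It is an interior point, because $\mathcal I'(x)\to\pm\infty$ as $x\to\pm1$. Hence it solves \eqref{TAP}.\qed

\end{document}
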